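\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\renewcommand{\theclaim}{\Alph{claim}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\barG}{\overline{G}}
\newcommand{\barB}{\overline{B}}
\newcommand{\barH}{\overline{H}}
\newcommand{\NP}{\textsf{NP}}
\DeclareMathOperator{\core}{core}

\title{Solving the Star System Problem for\\
Circular-Arc, Planar, and $H$-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Star System Problem asks for a graph with a prescribed closed
neighborhood hypergraph. We prove that this hypergraph determines every
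circular-arc graph up to isomorphism among all graphs, and that a
solution can then be found in logspace. This answers two questions of
K\"obler, Kuhnert, and Verbitsky for the entire class of circular-arc
graphs.

We also determine the complexity of the problem for $H$-free graphs for
every~$H$, completing a classification begun by Fomin, Kratochv\'il,
Lokshtanov, Mancini, and Telle. The problem is solvable in polynomial
time if $H$ is an induced subgraph of the house or of $K_3+K_1$, and it
is \NP-complete otherwise. Finally, we solve the problem for planar
graphs in polynomial time. Within polynomial time we also find some
solution whenever there is one excluding a fixed minor.
\end{abstract}

\section{Introduction}

The \emph{star} $N[v]$ of a vertex $v$ consists of its \emph{center} $v$
and the neighbors of~$v$. The stars of a graph $G$, counted with
multiplicity and with their centers forgotten, form the \emph{closed
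neighborhood hypergraph} $\calN[G]$. In the \emph{Star System Problem
(SSP)} for a class $\mathsf C$, the input is a hypergraph $\calH$ and the
goal is a graph $G\in\mathsf C$ with $\calN[G]=\calH$. Solutions need not
be unique up to isomorphism. For example, $K_{3,3}$ and the triangular
prism have isomorphic closed neighborhood hypergraphs.

A \emph{circular-arc (CA) graph} is an intersection graph of arcs of a
circle. K\"obler, Kuhnert, and Verbitsky~\cite{KKV} solved the SSP in
logspace for three subclasses of CA graphs. They asked whether their
space bound and their uniqueness result hold for further subclasses. We
show that both hold for \emph{all} CA graphs
(Theorems~\ref{thm:unique} and~\ref{thm:CA}). The main ingredient is a
parity property of equitable partitions of a CA graph into cliques. It
allows us to turn an arbitrary isomorphism between $\calH$ and its dual
into a solution.

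A graph is \emph{$H$-free} if it has no induced subgraph isomorphic
to~$H$. Our second result is a full dichotomy for the SSP on $H$-free
graphs (Theorem~\ref{thm:dichotomy}). Unless $\textsf P=\NP$, there are
exactly two maximal tractable cases. One is the \emph{house}, that is,
the complement of the 5-vertex path~$P_5$. The other is $K_3+K_1$, the
complement of the claw~$K_{1,3}$.

Our third result is a polynomial-time algorithm for planar graphs
(Theorem~\ref{thm:sparse}). Most of it works for graphs excluding any
fixed minor, although in this generality the solution that we find need
not exclude the minor.

\subparagraph*{Comparison with previous work.}\mbox{}

\smallskip
\emph{Algorithms and hardness.}\quad
Lalonde~\cite{Lalonde} proved that the existence of a solution is
\NP-complete to decide. For co-bipartite graphs the problem is equivalent
to graph isomorphism (Aigner and Triesch~\cite{AT}), and for bipartite
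graphs it is tractable (Boros, Gurvich, and Zverovich~\cite{BGZ}). The
logspace algorithms in~\cite{KKV} cover proper CA, concave-round, and
co-convex graphs. They rely on $\calN[G]$, or a part of its complement,
being a system of arcs, a property that general CA graphs lack.

Fomin et al.~\cite{FKLMT} gave polynomial-time algorithms for $H$-free
graphs when $H$ is a path or a cycle with at most four vertices. They
proved \NP-completeness for a large family of graphs $H$, including all
longer paths and cycles. Each of their tractable classes consists of
house-free graphs. Our two reductions cover all hard cases, including
those already settled in~\cite{FKLMT}. We are not aware of an earlier
algorithm for planar graphs.

\medskip
\emph{Uniqueness.}\quad
Uniqueness up to isomorphism was known for concave-round graphs
(Chen~\cite{Chen}) and co-convex graphs~\cite{KKV}. For $C_4$-free graphs
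it holds even in the labeled sense~\cite{FKLMT,Borgwardt}. We compare
solutions by means of permutations, as Hammack and Mullican~\cite{HM} do
for open neighborhoods and Borgwardt et al.~\cite{Borgwardt} do for
closed ones.

\section{Basic definitions}\label{s:defs}

We write $u\approx v$ if $u\in N[v]$, and we put
$N(v)=N[v]\setminus\{v\}$. The complement of $G$ is $\barG$. Two disjoint
vertex sets are \emph{complete} to each other if all edges between them
are present.

We view $\calH$ as its bipartite \emph{incidence graph} $B$, calling the
vertices of $\calH$ \emph{rows} and its hyperedges \emph{columns}. The
graph $\barB$ joins a row $u$ to a column $h$ if $u\notin h$. A
\emph{subinstance} is given by a set of rows and a set of columns. A
\emph{solution} is a bijection $f$ from the rows to the columns such that
\begin{equation}\label{eq:sol}
 v\in f(v)\qquad\text{and}\qquad u\in f(v)\iff v\in f(u)
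\end{equation}
for all $u,v$. We also use this word for the graph with $N[v]=f(v)$.
When analyzing an algorithm, we fix a solution $G$ and write $\hat v$ for
the column $f(v)$ and $\hat X$ for $f(X)$. The algorithm does not know
this correspondence. Note that $X\cup\hat X$ induces the incidence graph
of $\calN[G[X]]$.

Isomorphisms and automorphisms of incidence graphs take rows to rows and
respect vertex colors, if there are any. A \emph{duality} is defined in
the same way but exchanges rows and columns. In particular,
$v\leftrightarrow\hat v$ is a duality of~$B$.

The components of $B$ are the sets $K\cup\hat K$ for the components $K$
of~$G$. The components of $\barB$ arise as follows. A non-bipartite
component $K$ of $\barG$ gives one component $K\cup\hat K$. It has an
induced cycle of length at least~6, obtained from a shortest odd cycle
in~$K$. A bipartite component with sides $U,W$ gives two dual components
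$U\cup\hat W$ and $W\cup\hat U$, both copies of it.

Conversely, let $\delta$ be a duality between distinct components $T$ and
$T'$ of~$\barB$. Using $\delta$ on the rows of $T$ and $\delta^{-1}$ on
the rows of $T'$, we get a solution of $T\cup T'$ whose complement is a
copy of~$T$. We call this \emph{pairing} $T$ with~$T'$; the idea is used
for co-convex graphs in~\cite{KKV}. If an instance is divided into unions
of components of $B$ (resp.\ of~$\barB$), then any solutions of the parts
combine into a solution, namely their disjoint union (resp.\ join).

A \emph{twist} of $G$ is a permutation $\pi$ of its vertices such that
$v\approx\pi v$ and $u\approx\pi v\iff v\approx\pi u$ for all $u,v$.
By~\eqref{eq:sol}, the solutions of $\calN[G]$ are exactly the graphs
$G^\pi$ in which $v$ has the star $N[\pi v]$. Every twist satisfies
\begin{equation}\label{eq:twist}
 u\approx v\iff \pi u\approx\pi^{-1}v .
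\end{equation}
Its orbits are cliques (cf.~\cite{Borgwardt}). Indeed,
by~\eqref{eq:twist} the truth of $\pi^iv\approx\pi^jv$ depends only on
$i+j$, and the relation holds when $|i-j|\le1$.

A partition of $V(G)$ into \emph{cells} is \emph{equitable} if, for any
cells $O$ and $O'$, all vertices of $O$ have equally many neighbors
in~$O'$. By~\eqref{eq:twist}, the orbits of a twist form such a
partition. Two distinct cells are \emph{linked} if there is both an edge
and a non-edge between them. In this case, every vertex of either cell
has a neighbor and a non-neighbor in the other. This relation defines the
\emph{link graph} of the partition.

\subparagraph*{Roadmap.}
Section~\ref{s:links} studies link graphs of CA graphs and proves
uniqueness. Section~\ref{s:duality} shows how to compute automorphisms
and dualities in logspace, and Section~\ref{s:CA} combines these tools.
Sections~\ref{s:Hfree} and~\ref{s:sparse} treat $H$-free and planar
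graphs. Each of these two sections depends only on the present one.

\section{Linked cliques in circular-arc graphs}\label{s:links}

\begin{theorem}\label{thm:unique}
Let $G$ be a CA graph and $G'$ an arbitrary graph. If
$\calN[G]\cong\calN[G']$, then $G\cong G'$.
\end{theorem}

The following lemma, valid for all graphs, explains our interest in link
graphs.

\begin{lemma}\label{lem:bip}
Consider an equitable partition of $G$ into cliques, and a proper
coloring of its link graph in black and white.
\begin{enumerate}
\item If the cells are the orbits of a twist $\pi$, then $G^\pi\cong G$.
\item Let $d$ be a duality of $B$ exchanging $O$ and $\hat O$ for each
cell~$O$. Put $f(v)=d(v)$ on black cells and $f(v)=d^{-1}(v)$ on white
cells. Then $f$ is a solution.
\end{enumerate}
\end{lemma}

\begin{proof}
If two cells are equal or not linked, then $\approx$ is constant on their
product. In both parts it therefore suffices to consider a black vertex
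$u$ and a white vertex~$v$.

1. These vertices are adjacent in $G^\pi$ exactly when $u\approx\pi v$.
Hence the map that fixes the black vertices and applies $\pi$ to the
white ones is an isomorphism from $G^\pi$ to~$G$.

2. Applying $d$ to the pair $u,d^{-1}(v)$ shows that $u\in d^{-1}(v)$
exactly when $v\in d(u)$.
\end{proof}

We take arc models with closed arcs, none of them the full circle, and
with distinct endpoints. We use four standard facts.
\begin{enumerate}
\item[(F1)] The arcs of an induced 4-cycle cover the circle.
\item[(F2)] If the arcs of a clique do not cover the circle, they have a
common point.
\item[(F3)] The common neighbors of two non-adjacent vertices can be
covered by two cliques.
\item[(F4)] $\barG$ has no induced even cycle of length at least~6.
\end{enumerate}
The first two are properties of interval graphs. The third holds because
an arc meeting two disjoint arcs contains one of the two gaps between
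them. For the fourth, see~\cite{Tucker,TM}.

Call a cell \emph{small} if its arcs do not cover the circle.

\begin{lemma}\label{lem:small}
For an equitable partition of a CA graph into cliques, every component of
the link graph that contains a small cell is bipartite.
\end{lemma}

\begin{proof}
Two linked cells together cover the circle. Otherwise, by~(F1), the
neighborhoods that the vertices of one cell have in the other would be
nested. Having equal size, they would coincide, which is impossible for
linked cells.

Let $\core(O)$ be the intersection of the arcs of~$O$. If $O$ is small,
this set is non-empty by~(F2). If $O'$ is linked to $O$, each arc of $O'$
misses an arc of $O$ and hence misses $\core(O)$. Thus all cells of our
component are small, and linked cells have disjoint cores.

Let $O_0,O_1,O_2,\dots$ be a walk in the component. We claim that
$\core(O_i)$ meets $\core(O_0)$ for even $i$ and meets $\core(O_1)$ for
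odd~$i$. This is clear for $i\le1$. Let $i\ge2$ be even; the odd case is
symmetric. By induction there are points
\[
 p\in\core(O_{i-2})\cap\core(O_0),\qquad
 q\in\core(O_{i-1})\cap\core(O_1).
\]
No arc of $O_{i-1}$ contains $p$, so some arc of $O_i$ does. This arc
meets all arcs of~$O_0$. Consequently $O_i$ is not linked to $O_0$, and
$O_i\cup O_0$ is a clique. No arc of this clique contains~$q$, and (F2)
proves the claim.

In a non-bipartite component we could have $O_i=O_0$ for an odd~$i$. Then
$\core(O_0)$ would meet $\core(O_1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
We may assume that $G'=G^\pi$ for a twist~$\pi$. By Lemma~\ref{lem:bip},
it suffices to show that the link graph of the orbits of $\pi$ is
bipartite.

\begin{claim}\label{cl:common}
If $O,O'$ are linked orbits and $v\in O$, then $v$ and $\pi v$ have no
common non-neighbor in~$O'$.
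\end{claim}

Suppose that $z$ is one. By~\eqref{eq:twist}, $\pi^{-i}z$ is a common
non-neighbor of $\pi^iv$ and $\pi^{i+1}v$ for every~$i$. Hence the
bipartite graph $\barG[O\cup O']$ is connected. By~(F4) it has no induced
cycle of length greater than~4. Such a graph has an edge $xy$ for which
$N(x)\cup N(y)$ induces a complete bipartite graph~\cite{GG}. Since the
degrees are constant on each side, this set is a whole component. Thus
$G$ has no edge between $O$ and $O'$, and this contradiction proves the
claim.

Assume that the link graph has an odd cycle, and let $O_0,\dots,O_{m-1}$
be a shortest one, with indices modulo~$m$. It has no chords. By
Lemma~\ref{lem:small}, each $O_i$ covers the circle. Therefore
non-consecutive cells of the cycle are complete to each other.

Suppose first that $\barG$ has a cycle $v_0,\dots,v_{m-1}$ with
$v_i\in O_i$. The vertices $\pi v_0$ and $\pi^{-1}v_1$ are non-adjacent
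in $G$ by~\eqref{eq:twist}. By Claim~\ref{cl:common}, both are adjacent
to every~$v_i$. As $m$ is odd, this contradicts~(F3).

So there is no such cycle. Choose any walk $v_0,\dots,v_m$ in $\barG$
with $v_i\in O_i$, and write $v_m=\pi^cv_0$. Applying $\pi^c$ at the even
positions and $\pi^{-c}$ at the odd positions gives a walk in $\barG$
from $v_m$ to~$v_0$. Together, the two walks form a closed walk of length
$2m$ that passes twice through the cells. A repeated vertex or a chord
would produce a cycle of the kind just excluded. Hence we have an induced
cycle of length $2m\ge6$ in $\barG$, contradicting~(F4).
\end{proof}

\section{Computing dualities in logspace}\label{s:duality}

Vertices with equal stars are \emph{twins}, and a vertex whose star is
$V(G)$ is \emph{universal}. A graph is \emph{reduced} if it has neither
twins nor universal vertices.

\begin{lemma}\label{lem:iso}
Let $B$ and $B'$ be vertex-colored incidence graphs of the closed
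neighborhood hypergraphs of reduced CA graphs. Given only $B$ and $B'$,
one can decide in logspace whether they are isomorphic and, if so, find
an isomorphism.
\end{lemma}

We need two known results. The first provides \emph{normalized} models.

\begin{proposition}[Hsu~\cite{Hsu}; see also~\cite{Chandoo,Krawczyk}]
\label{prop:norm}
Every reduced CA graph has an arc model with the following properties for
all $u\ne v$. The arc of $u$ lies in the arc of $v$ if and only if
$N[u]\subseteq N[v]$. The two arcs cover the circle if and only if
$u\approx v$, every $w\notin N[v]$ has $N[w]\subseteq N[u]$, and every
$w\notin N[u]$ has $N[w]\subseteq N[v]$.
\end{proposition}

The \emph{interval matrix} of a family of intervals with distinct
endpoints records, for each ordered pair, whether the intervals are
disjoint, the first contains the second, the second contains the first,
or they overlap.

\begin{proposition}[{\cite{KKV13}; colored version
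in~\cite[Section~3]{Chandoo}}]\label{prop:matrix}
Canonical interval representations of vertex-colored interval matrices
are computable in logspace. In particular, isomorphism of such matrices
can be decided, and an isomorphism found, in logspace.
\end{proposition}

Our reduction adds complementary arcs, as in~\cite{FHS}, and then adapts
the switching of circular permutation graphs due to Rotem and
Urrutia~\cite{RU}.

\begin{proof}[Proof of Lemma~\ref{lem:iso}]
Fix a normalized model of the graph underlying~$B$. Assign to the row $v$
its arc and to the column $\hat v$ the closure of the complementary arc.
Let $<$ be strict inclusion among these arcs. Proposition~\ref{prop:norm}
gives, for distinct rows $u,v$ and distinct columns $g,h$:
\begin{itemize}
\item $u<v$ iff every column containing $u$ contains $v$;
\item $g<h$ iff $h\subseteq g$;
\item $u<h$ iff $u\notin h$;
\item $h<u$ iff $u\in h$, every row $w\notin h$ has $w<u$, and every
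column $g\not\ni u$ has $h<g$.
\end{itemize}
Thus $<$ is definable from $B$ alone and computable in logspace.
Conversely, $<$ and the division into rows and columns determine~$B$.

Let $k$ be a minimal element and $U=\{x:k<x\}$. Let the circle have
length~1. For $x\ne k$, let $l(x)\in(0,1)$ be the clockwise distance from
the start of $k$ to the start of~$x$. Define $r(x)$ likewise for the
ends. Unroll the circle so that $k$ becomes $[0,\kappa]$. Since
$x\not<k$, the arc $x$ becomes $[l(x),\kappa+r(x)]$ if $x\notin U$, and
$[l(x),\kappa+r(x)+1]$ if $x\in U$. Inclusion of arcs means inclusion of
these intervals after an integer shift.

Write $x\prec y$ if $l(y)<l(x)$ and $r(x)<r(y)$. If $x,y$ are both in $U$
or both outside $U$, only the shift $0$ can give an inclusion, so
$x\prec y$ iff $x<y$. Now let $x\notin U$ and $y\in U$. Then $y\not<x$,
while $x<y$ iff $l(y)<l(x)$ or $r(x)<r(y)$. These two inequalities cannot
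both hold, because $y$ has length less than~1. Hence $x\not\prec y$, and
$y\prec x$ iff $x\not<y$.

It follows that, given $U$, the orders $<$ and $\prec$ determine each
other by rules that do not involve the model. Moreover, $\prec$ is the
inclusion order of the pairwise intersecting intervals $[l(x),1+r(x)]$.
We can therefore compute their interval matrix $M(B,k)$ in logspace.
Color each element by its color in $B$, its side of $B$, and its
membership in~$U$.

Let $k'$ be a minimal element for $B'$ with the same side and color
as~$k$. The isomorphisms from $B$ to $B'$ that take $k$ to $k'$
correspond exactly to the isomorphisms from $M(B,k)$ to $M(B',k')$. We
try all $k'$ and apply Proposition~\ref{prop:matrix}.
\end{proof}

Taking for $B'$ the graph $B$ with its sides exchanged, we can compute
dualities. Marking one vertex in each of two copies of $B$, we can
compute the orbits of its automorphism group.

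\section{Solving the Star System Problem for CA graphs}\label{s:CA}

\begin{theorem}\label{thm:CA}
There is a logspace algorithm that, given $\calH$, either outputs a
solution or correctly reports that no CA graph is a solution. If some CA
graph is a solution, the output is isomorphic to it.
\end{theorem}

\begin{corollary}
For every class $\mathsf C$ of CA graphs, deciding whether $\calH$ has a
solution in $\mathsf C$ reduces in logspace to recognition
of~$\mathsf C$.
\end{corollary}

For example, the decision problem is in polynomial time for CA graphs
by~\cite{McConnell}, and in logspace for Helly CA graphs by~\cite{KKV13}.

We now prove the theorem. Its second sentence follows from
Theorem~\ref{thm:unique}. We enforce the resource bounds on every input
and check each candidate output against~\eqref{eq:sol}. It thus suffices
to find a solution under the assumption that a CA solution $G$ exists.
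Components and 2-colorings are computed by Reingold's
algorithm~\cite{Reingold}.

First we match the rows lying in all columns with the columns containing
all rows, and delete them. Then we keep one member of each class of
identical rows or columns and color it by the size of the class. Any
color-preserving solution of the new instance lifts to the original one.
So we may assume that $G$ is reduced and that $B$ has a \emph{symmetric}
coloring, meaning that $v$ and $\hat v$ always have the same color.

\subparagraph*{Co-bipartite graphs.}
If $\barG$ is bipartite, the components of $\barB$ can be arranged in
dual pairs. Two components are isomorphic exactly when an automorphism of
$B$ takes one to the other. Since $B$ has a duality, two components are
dual exactly when a duality of $B$ takes one to the other. Both
conditions can be tested, and the maps found, by marking the components
and applying Lemma~\ref{lem:iso}.

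Order the components of each isomorphism type by their least elements. If
a type is not self-dual, pair its $i$-th component with the $i$-th
component of the dual type. A self-dual type has an even number of
components, and we pair consecutive ones. This gives a solution.

\subparagraph*{Non-co-bipartite graphs.}
Now $\barG$ is connected. Indeed, it has no isolated vertex, and by~(F3)
it cannot have an odd cycle and an edge in different components.

Given a symmetric coloring, let $\Gamma$ be the automorphism group
of~$B$. The orbits $O$ of $\Gamma$ on the rows form an equitable
partition of $G$, and its orbits on the columns are the sets~$\hat O$.
Every duality is the composition of $v\leftrightarrow\hat v$ with an
element of $\Gamma$, so it exchanges $O$ and~$\hat O$. Hence all pairs
$(O,\hat O)$ can be computed in logspace.

The algorithm tries all choices of two rows $k,\ell$ and two columns. We
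analyze a choice where the columns are $\hat k,\hat\ell$ and where the
arc of $k$ contains no other arc of a fixed model. The row $\ell$ is
specified below. Put $Z=V(G)\setminus N[k]$.
\begin{enumerate}
\item Give $k$ and $\hat k$ a new color and compute the orbits.
\item For every orbit $O\subseteq Z$, give each component of
$B[O\cup\hat O]$ its own new color.
\item Give $\ell$ and $\hat\ell$ a new color. Compute the orbits, their
link graph, and a duality.
\item Properly 2-color the link graph and apply Lemma~\ref{lem:bip}.2.
\end{enumerate}
The coloring stays symmetric throughout. In Step~2, $G[O]$ is a regular
interval graph. Each of its components has a vertex whose star is a
clique, and hence is itself a clique. So after this step all color
classes in $Z$ are cliques. Let $\Gamma$ be the automorphism group at
this moment.

An arc containing both endpoints of $k$ contains~$k$. Otherwise the arc
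of any of its non-neighbors would lie inside~$k$. Thus every non-edge in
$N(k)$ joins two arcs that contain just one endpoint of $k$ each, and
these endpoints are different. View the complement of the arc $k$ as an
open interval~$I$. A component of $\barG[N(k)]$ with at least two
vertices is then bipartite with sides $U,W$, where the arcs of $U$ meet
$I$ in initial segments and those of $W$ in final segments. Call the
component \emph{reversible} if an element of $\Gamma$ maps $U$ onto~$W$.

\begin{claim}\label{cl:rev}
At most one component is reversible.
\end{claim}

Suppose that $U_1\cup W_1$ and $U_2\cup W_2$ are reversible. Each
non-adjacent pair $u\in U_i$, $w\in W_i$ leaves a gap in~$I$. By
connectedness, the closures of these gaps form an interval $I_i$, which
contains the endpoint in $I$ of every arc of $U_i\cup W_i$. Two such
pairs from different components induce a 4-cycle in $G$, so their gaps
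are disjoint by~(F1). As all endpoints are distinct, $I_1$ and $I_2$ are
disjoint. Say $I_1$ lies to the left and $I_2$ to the right of a
point~$q$.

Since $\barG$ is connected, a vertex of $U_2\cup W_2$ has a non-neighbor
in~$Z$. This property is $\Gamma$-invariant, so some vertex of $U_2$ has
a non-neighbor $z\in Z$. The arc of $z$ lies to the right of~$q$, and so
no vertex of $U_1$ is adjacent to~$z$. The color class of $z$ is a
clique, so each of its arcs has a point to the right of~$q$. Hence this
class is complete to~$W_1$. No automorphism can then map $U_1$ to $W_1$,
which proves the claim.

Choose $\ell$ in the reversible component if there is one, and put
$\ell=k$ otherwise. Then all orbits in Step~3 are cliques. This is clear
outside $N(k)$. Suppose that an automorphism takes $u\in N(k)$ to a
non-neighbor of~$u$. Both vertices lie in one component of $\barG[N(k)]$,
say with sides $U,W$. The automorphism permutes the components of $\barB$
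restricted to $N(k)\cup\widehat{N(k)}$, so it maps one of $U\cup\hat W$
and $W\cup\hat U$ onto the other. Thus the component is reversible and
contains~$\ell$. But each of these two sets contains one of the fixed
elements $\ell,\hat\ell$, a contradiction.

Finally, suppose that a component of the link graph has no small cell.
Each of its cells has an edge to every other cell, so the component is
complete to the rest of~$G$. The rest contains $k$, which contradicts the
connectedness of~$\barG$. By Lemma~\ref{lem:small} the link graph is
bipartite, and Step~4 produces a solution. We have composed a constant
number of logspace computations, so Theorem~\ref{thm:CA} is proved.

\section{A dichotomy for $H$-free graphs}\label{s:Hfree}

\begin{theorem}\label{thm:dichotomy}
Let $H$ be a fixed graph. Deciding whether a hypergraph has an $H$-free
solution takes polynomial time if $H$ is an induced subgraph of the house
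or of $K_3+K_1$, and is \NP-complete otherwise.
\end{theorem}

A vertex $z\notin M$ \emph{splits} a set $M$ if it has a neighbor and a
non-neighbor in~$M$. A set split by no vertex is a \emph{module}. If a
graph with at least two vertices and its complement are both connected,
then its maximal proper modules partition the vertex set
(Gallai~\cite{Gallai}).

\subparagraph*{House-free graphs.}
Call a partition $V(G)=X\cup Y$ \emph{square-free} if no induced 4-cycle
has an edge inside $X$ and the opposite edge inside~$Y$. We recover the
edges across such a partition by path consistency, strengthened with a
counting invariant.

\begin{lemma}\label{lem:cut}
Let $X\cup Y$ be a square-free partition of a graph~$G$. Given $B$, $X$,
and $\hat X$, one can compute the edges of $G$ between $X$ and $Y$ in
polynomial time.
\end{lemma}

\begin{proof}
Put $\gamma(a,b)=|N[a]\cap N[b]\cap X|$. This number can be computed from
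the rows $a,b$, by counting columns in $\hat X$, and also from the
columns $\hat a,\hat b$. An \emph{assignment} $a\to a'$ is an incident
pair $(a,\hat a')$ in $X\times\hat X$ or in $Y\times\hat Y$. Assignments
$a\to a'$ and $b\to b'$ are \emph{compatible} if
\[
 a\approx b'\iff b\approx a'\qquad\text{and}\qquad
 \gamma(a,b)=\gamma(a',b').
\]
Both conditions can be tested on the input.

Let $\calP$ be the largest set of compatible pairs $\{p,q\}$, with $p=q$
allowed, that has the following property: for each $\{p,q\}\in\calP$ and
each row or column, some assignment $s$ using this row or column
satisfies $\{p,s\},\{q,s\}\in\calP$. We compute $\calP$ by repeatedly
deleting pairs that violate the property. All pairs $\{a\to a,b\to b\}$
survive, and $\calP$ is invariant under reversing all arrows.

We show that $N[u]\cap Y=N[u']\cap Y$ whenever $u\in X$ and $u\to u'$
occurs in~$\calP$. The neighbors of $u$ in $Y$ can then be read off any
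surviving column for~$u$. By reversal, it suffices to exclude a vertex
$z\in Y$ with $z\approx u$ and $z\not\approx u'$. Extending by the row
$z$ would give a pair
\begin{equation}\label{eq:bad}
 \{u\to u',\,z\to z'\}\in\calP\quad\text{with}\quad
 u\in X,\ z\in Y,\ u\approx z,\ u\not\approx z'.
\end{equation}
Among all such pairs choose one maximizing $\gamma(u,z')$.

Extend it by an assignment $y\to z$ using the column~$\hat z$. Then
$y\in Y$ and $y\approx z$. The three compatibilities give
$u'\not\approx z$, $y\approx u'$, and $y\approx z'$. It follows that
$y\approx u$, since otherwise $u,u',y,z$ would be a forbidden 4-cycle.
Next, every $x\in N[u]\cap N[z']\cap X$ is adjacent to $y$, since
otherwise $u,x,z',y$ would be a forbidden 4-cycle. The vertex $u$ itself
is counted by $\gamma(u,y)$ but not by $\gamma(u,z')$. Therefore
\[
 \gamma(u,z')<\gamma(u,y)=\gamma(u',z).
\]
Finally, extend $\{u\to u',y\to z\}$ by an assignment $u'\to u''$. As
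$u'\approx y$ and $u'\not\approx z$, the pair $\{u'\to u'',y\to z\}$ is
again of the form~\eqref{eq:bad}. Its value $\gamma(u',z)$ contradicts
maximality.
\end{proof}

Call a subinstance \emph{closed} if every row or column outside it is
incident with all or none of its elements on the opposite side. Every set
of rows and columns lies in a least closed subinstance, its
\emph{closure}, which is found by repeatedly adding violators. Let
$\mathcal L$ be the list of closures of two rows and two columns. By
symmetry, the closure of $\{a,b,\hat a,\hat b\}$ is $M\cup\hat M$, where
$M$ is the least module containing $a$ and~$b$.

The following recursive procedure takes a subinstance~$J$. It returns a
result only after checking that it is a house-free solution of~$J$.
Instances with one row are solved directly.
\begin{enumerate}
\item If $B[J]$ is disconnected, solve its components recursively.
\item Otherwise, if $\barB[J]$ is disconnected, arrange its $2K_2$-free
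components in dual pairs and solve each other component recursively.
\item Otherwise, fail if $J\notin\mathcal L$. If $J\in\mathcal L$, fix a
row $k$ and try every column as $\hat k$. For each choice, divide $J$
into smaller subinstances as described below and solve them recursively.
Store the outcome for~$J$.
\end{enumerate}

In Step~3 we maintain a partition of the rows into cells, a corresponding
partition of the columns, and the edges between different cells.
Initially the cells are $\{k\}$ and the rest, and the edges are read
off~$\hat k$. Suppose that, according to the known edges, a row $z$
splits another cell into its neighbors $X$ and non-neighbors~$Y$. Then
$\hat X$ consists of those columns of the cell that contain~$z$. We
replace the cell by $X$ and $Y$ and compute the edges between them by
Lemma~\ref{lem:cut}. We continue until no cell is split, and abandon the
choice if some operation fails.

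Steps~1 and~2 recurse on disjoint parts, and Step~3 is carried out at
most once for each member of~$\mathcal L$. In a $2K_2$-free bipartite
graph the neighborhoods on each side are nested, so dualities are found
by sorting by degree. Hence the total time is polynomial.

Let $G$ be a house-free solution of the whole instance. We show by
induction that the procedure succeeds on $M\cup\hat M$ for each module
$M$ of~$G$. Step~1 is correct because the house is connected.

For Step~2, note that a connected bipartite $P_5$-free graph is
$2K_2$-free: a shortest path between the two edges of an induced $2K_2$
would yield an induced~$P_5$. So the $2K_2$-free components of $\barB[J]$
are exactly those coming from bipartite components of $\barG[M]$. They
can be paired, and every pairing has a $P_5$-free complement. The other
components correspond to smaller modules. As $P_5$ is connected, the join
of all these solutions is house-free.

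In Step~3, both $G[M]$ and $\barG[M]$ are connected. Taking $a,b$ in
different maximal proper modules of $G[M]$ shows that $J\in\mathcal L$.
Consider the correct choice of~$\hat k$. Each partition $X\cup Y$ that
arises is square-free, since a forbidden 4-cycle would form a house
with~$z$. Thus all computed edges are correct, and the final cells are
modules. The result is $G[M]$ with these modules replaced by house-free
graphs. It is house-free because the house has no proper module with more
than one vertex.

\subparagraph*{$(K_3+K_1)$-free graphs.}
We look for a solution $G$ whose complement $F$ is claw-free. Suppose
first that $\barB$ is connected, so that $F$ is connected. If $G$ is
disconnected, it must be triangle-free. We test for a triangle-free
solution by~\cite{FKLMT} and accept if there is one.

If $G$ is connected, $F$ has an edge contained in no proper module. We
try all choices for its ends and their columns. Starting with this edge,
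we grow a set $K$ that is connected in $F$ and whose columns are known.
While $K\ne V(F)$, some vertex $y$ splits~$K$. Then $F[K]$ has an edge
$ab$ such that $y$ lies in
\[
 S=N_F(a)\setminus N_F[b]
  =\{x\ne b: x\notin\hat a,\ x\in\hat b\}.
\]
We know both $S$ and $\hat S=\{h\ne\hat b: a\notin h,\ b\in h\}$. Since
$F$ is claw-free, $S$ is a clique of~$F$. Hence $\hat x$ is the only
column of $\hat S$ containing $x\in S$, and we can add $S$ to~$K$. In
this way we recover~$G$.

In general, we apply this test to each component of $\barB$. We accept if
the components failing it are paths or cycles that can be arranged in
dual pairs. This is correct because the claw is connected, a connected
bipartite claw-free graph is a path or a cycle, and dual components pass
or fail the test together.

\subparagraph*{Smaller graphs $H$.}
The remaining induced subgraphs of the house and of $K_3+K_1$ are the
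paths and cycles on at most four vertices, treated in~\cite{FKLMT}, and
the graphs $2K_1$, $K_2+K_1$, and the paw (a triangle with a pendant
edge). The case $2K_1$ is trivial. A graph is $(K_2+K_1)$-free iff it is
complete multipartite. Such a solution exists iff $\barB$ is a disjoint
union of graphs $K_{a,a}$ with a perfect matching removed, which is easy
to check. A graph is paw-free iff each component is triangle-free or
complete multipartite~\cite{Olariu}, so this case is decided
componentwise.

\subparagraph*{Hardness.}
We reduce from positive 1-in-3-SAT, which is
\NP-complete~\cite{Schaefer}. An instance is a list of clauses, each a
set of three variables. We seek values $t_x\in\mathbb F_2$ such that each
clause has exactly one variable of value~1. By repeating clauses, we
assume that every variable occurs at least three times.

Both reductions use a parity gadget in the style of~\cite{CFI}. Take a
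row and a column $(x,i)$ for each variable $x$ and $i\in\mathbb F_2$.
Take a row and a column $(C,p)$ for each clause $C$ and each
$p\in\mathbb F_2^C$ of even weight. For $x\in C$, the graph $B_0$ joins
\[
 \text{row }(C,p)\text{ to column }(x,p_x+1),\qquad
 \text{row }(x,p_x)\text{ to column }(C,p).
\]
Let $f$ be a bijection from the rows to the columns preserving first
coordinates. Write $f(x,i)=(x,i+t_x)$ and $\tau_C=(t_x+1)_{x\in C}$. The
symmetry condition in~\eqref{eq:sol} holds for $B_0$ exactly when
$f(C,p)=(C,p+\tau_C)$ for all $C$ and~$p$. This requires $\tau_C$ to have
even weight. Moreover, $C$ is satisfied exactly when $\tau_C$ has even
weight and is non-zero.

\smallskip\noindent
\emph{First reduction.}\quad
Obtain $B$ from $B_0$ by joining row $(x,i)$ to column $(x,j)$ for all
$i,j$, and row $(C,p)$ to column $(C,q)$ for all $p\ne q$. Clause
elements have degree~6 and variable elements have degree at least~8. A
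solution maps each row to an incident column of the same degree, so it
preserves first coordinates. The new edges impose just the conditions
$\tau_C\ne0$. Thus solutions correspond to satisfying assignments.

In a solution, each variable spans an edge and each clause a 4-cycle. The
other edges join $(C,p)$ to $(x,p_x+t_x+1)$. Every triangle therefore
consists of two vertices $(C,p),(C,q)$ and a vertex of a variable $x$
with $p_x=q_x$. Here $p,q$ determine $x$, and $p,x$ determine~$q$. So
each edge lies in at most one triangle. This proves hardness whenever $H$
contains $K_4$ or the diamond ($K_4$ minus an edge).

\smallskip\noindent
\emph{Second reduction.}\quad
This time we specify $\barB$. Subdivide each edge of $B_0$ twice, and
join row $(C,p)$ to column $(C,p)$. Attach leaves so that the vertices of
$B_0$ have degree at least~3, with equal degrees exactly when their first
coordinates agree. A solution amounts to a duality of $\barB$ of order
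two that maps no vertex to a neighbor. It preserves first coordinates and
maps subdivided edges to subdivided edges. Hence it restricts to a map
$f$ as above with all $\tau_C\ne0$. Conversely, each such $f$ extends to
the subdivision vertices and leaves, giving a solution.

The complement of a solution consists of a simple bipartite graph with
each edge subdivided twice, a matching on its clause vertices, and
leaves. It has no cycle shorter than~7. This proves hardness whenever
$\barH$ has a cycle of length at most~6.

\smallskip
Suppose that neither reduction applies to~$H$. Then $\barH$ has no
induced $4K_1$ or $K_2+2K_1$ and no cycle of length at most~6. Longer
induced cycles contain $K_2+2K_1$, so $\barH$ is a forest. If it contains
a claw, then any further vertex has at most one neighbor among the three
leaves and forms $4K_1$ or $K_2+2K_1$ with them. In this case
$H=K_3+K_1$. Otherwise $\barH$ is a disjoint union of paths, and the
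possibilities are $P_1,\dots,P_5$, $2K_1$, $3K_1$, $K_2+K_1$, $P_3+K_1$,
and~$2K_2$. All are induced subgraphs of~$P_5$. As membership in \NP\ is
clear, Theorem~\ref{thm:dichotomy} follows.

\section{Planar graphs and excluded minors}\label{s:sparse}

\begin{theorem}\label{thm:sparse}\mbox{}
\begin{enumerate}
\item For every $t$ there is a polynomial-time algorithm that, given
$\calH$, either finds a solution or correctly reports that no solution is
$K_t$-minor-free.
\item In polynomial time one can find a planar solution or determine that
there is none.
\end{enumerate}
\end{theorem}

We first show that in a graph of bounded degree all choices are confined
to sets of bounded size. Call an edge $(u,h)$ of $B$
\emph{$r$-plausible} if it belongs to a matching of $B$ that covers all
rows and columns within distance $r$ of $u$ and satisfies
$a\in g'\iff a'\in g$ for any two of its edges $(a,g),(a',g')$. The edges
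used by any solution are $r$-plausible. For fixed $r$ and bounded degree,
plausibility can be tested by exhaustive search near~$u$.

\begin{lemma}\label{lem:local}
For every $D$ there is an $r\ge2$ with the following property. If $G$ has
maximum degree at most $D$, then any two rows connected by a path of
$r$-plausible edges are at distance at most $R=2(D+1)^2$ in~$G$.
\end{lemma}

\begin{proof}
Suppose that there is a counterexample for every~$r$. As all edges
$(v,\hat v)$ are plausible, it contains a path $u_0,\dots,u_m$ in $G$ for
which $(u_{i-1},\hat u_i)$ or $(u_i,\hat u_{i-1})$ is plausible at each
step. We stop the path when it first reaches distance $R+1$ from $u_0$,
so $m$ is bounded in terms of~$D$. For each radius, the ball around
$u_0$, with the path and the $m$ witnessing matchings marked, has only
finitely many isomorphism types. By K\"onig's lemma we can pass to a
limit. This is a connected, possibly infinite graph of degree at most $D$
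in which all $m$ matchings are perfect. They define twists, and a product
of these twists and their inverses moves $u_0$ to distance $R+1$.

We refute this by the rearrangement argument of Dicman's lemma in group
theory. Let $\Sigma$ be the set of automorphisms $s$ of the limit
incidence graph such that every power of $s$ moves every vertex by at
most~2. This set is closed under powers and conjugation. For a twist
$\pi$, the map acting as $\pi$ on rows and as $\pi^{-1}$ on columns lies
in $\Sigma$, by~\eqref{eq:twist} and because the orbits are cliques.

Write $u_m=s_L\cdots s_1u_0$ with $s_i\in\Sigma$ and $L$ minimal. Suppose
that $s_iu_0=s_ju_0$ for some $i<j$. Move $s_i$ and then $s_j$ to the
right, conjugating the factors that they pass. The product now ends in
$s_js_i$. Since $s_js_iu_0=s_j^2u_0$, it can be shortened, a
contradiction. So the rows $s_iu_0$ are distinct, and $L\le(D+1)^2$. Thus
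$u_m$ is within distance $2L\le R$ of $u_0$ in the incidence graph, and
hence also in the graph itself.
\end{proof}

Fix $D$ bounding the average degree of $K_t$-minor-free
graphs~\cite{Mader}, and take $r$ from the lemma. We maintain a partition
of $B$ into parts $O\cup\hat O$ such that \emph{every} solution maps $O$
onto~$\hat O$. Starting with one part, we apply the following rules as
long as they refine the partition.
\begin{enumerate}
\item Split a part according to the number of neighbors that its rows and
columns have in some part.
\item If Rule~1 changes nothing, split a part into the components formed
by the edges that are $r$-plausible in the subinstance $O\cup\hat O$.
\end{enumerate}
Both rules preserve the invariant. We reject if a part has unequal
numbers of rows and columns. Whenever Rule~1 is exhausted, the cells $O$
form an equitable partition of each solution. In particular they induce
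regular graphs, and we reject if one of these has degree above~$D$. So
the process takes polynomial time.

Let $G$ be any solution. In the final partition, each $G[O]$ is connected
and, by Lemma~\ref{lem:local}, of bounded size. Let $Q$ be the graph
obtained by contracting the cells. It can be read off $B$ and does not
depend on~$G$. Call a cell \emph{thick} if it is not a singleton.

\begin{lemma}\label{lem:double}
Let $T$ be a set of thick cells that is connected in~$Q$. Its union can
be divided into two connected sets of $G$, each meeting every cell
of~$T$. These sets are adjacent to each other, and each is adjacent to
every cell outside $T$ that has a neighbor in~$T$.
\end{lemma}

\begin{proof}
We first show that $G[O]-u$ is connected for each thick cell $O$ and
$u\in O$. There is a $u'\ne u$ such that $(u,\hat u')$ or $(u',\hat u)$
is plausible in $O\cup\hat O$. Let $x\ne u'$ be a neighbor of $u$ in~$O$.
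The witnessing matching contains an edge $(y,\hat x)$ in the first case
and $(x,\hat y)$ in the second. In both cases $y\ne u$ and
$x\approx y\approx u'$. Thus all neighbors of $u$ in $O$ are connected to
$u'$ in $G[O]-u$.

Take a spanning tree of $Q[T]$. By equitability we can select one vertex
in each cell so that the selected vertices are adjacent along the tree
edges. They form the first set. For a tree edge $OO'$, let $d,d'\ge1$ be
the degrees on the two sides of the bipartite graph between $O$ and~$O'$.
This graph has at least $2\max(d,d')$ edges, of which only $d+d'-1$ touch
a selected vertex. So the unselected vertices also form a connected set.
The last assertion follows from connectedness of the cells and
equitability.
\end{proof}

\subparagraph*{Finding a solution.}
Draw $K_t$ in the plane with only two edges at each crossing. Replace the
vertices by trees of maximum degree at most~3. Replace each crossing by
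an edge whose ends each take two consecutive branches of the crossing,
and subdivide all other edges. This gives a planar graph $P$ of maximum
degree at most~3.

Suppose that the subgraph $Q'$ of $Q$ induced by the thick cells contains
a subdivision of~$P$. Apply Lemma~\ref{lem:double} to the path
representing each crossing. We obtain two disjoint connected sets, each
adjacent to all four branches, and use one for each of the crossing
edges. So every solution has a $K_t$ minor.

Consequently, if a $K_t$-minor-free solution exists, the Grid
Theorem~\cite{RS} bounds the treewidth of~$Q'$ in terms of~$t$. We reject
if the bound fails. It remains to choose, for each thick cell, one of
boundedly many bijections $O\to\hat O$. Condition~\eqref{eq:sol}
constrains single cells and adjacent pairs of cells. A singleton imposes
no constraint on these choices, since it is adjacent to all or none of
each cell. Dynamic programming over a tree
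decomposition~\cite{Bodlaender} of $Q'$ now proves Part~1.

\subparagraph*{Finding a planar solution.}
Take $t=5$ and suppose that Part~1 has found a solution. Let $S$ be an
inclusion-minimal set of at most two singleton cells such that $Q-S$ is
disconnected, if such a set exists. For each component of $Q-S$, form a
\emph{piece} consisting of this component and $S$, with an edge added on
$S$ if $|S|=2$. A solution is planar exactly when all its pieces are, and
the choices in different pieces are independent. Splitting repeatedly, as
in the usual decomposition into triconnected components, we get
polynomially many pieces with no such set~$S$. In a piece we consider
only solutions that respect the cells. Lemma~\ref{lem:double} remains
valid for them.

A piece without thick cells has a single solution, which we test for
planarity. Consider a piece that has a thick cell and a planar solution,
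and let $Q$ now be its quotient. We claim that $Q$ has no $K_4$ minor.
Otherwise, its decomposition into triconnected components~\cite{Tutte}
has a 3-connected component $Q_0$ with at least four vertices. Each
vertex $O$ of $Q_0$ is by itself a branch set of a $K_4$ minor of~$Q$.
Indeed, $Q_0-O$ is 2-connected, so three neighbors of $O$ lie in the
three branch sets of a triangle minor of it, and the virtual edges of
$Q_0$ are realized by paths in~$Q$. If $O$ were thick,
Lemma~\ref{lem:double} would give a $K_5$ minor in the planar solution.
Thus $Q_0$ consists of singletons. A component of $Q-V(Q_0)$ containing a
thick cell has at most two neighbors in $Q_0$, so the piece could be
split further. This contradiction proves the claim.

Hence we may reject unless $Q$ has treewidth at most~2. As the cells have
bounded size, the incidence graph of the piece then has bounded
treewidth. A solution is a set of edges of this graph, and both
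\eqref{eq:sol} and the absence of $K_5$ and $K_{3,3}$ minors in the
solution are expressible in monadic second-order logic. Courcelle's
theorem~\cite{Courcelle} decides whether a planar solution exists. We
find one by fixing its edges one at a time. This completes the proof of
Theorem~\ref{thm:sparse}.

\section{Conclusion}

Theorems~\ref{thm:unique} and~\ref{thm:CA} settle the two questions on
the SSP raised in~\cite{KKV}, and Theorem~\ref{thm:dichotomy} leaves no
open case with one forbidden induced subgraph. Our algorithm for
house-free graphs uses iterated propagation. Can this class also be
handled in logspace?

Theorem~\ref{thm:sparse} finds a solution inside the prescribed class
only for planar graphs. We do not know whether this is possible in
polynomial time for every proper minor-closed class.

\end{document}
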